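\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,xspace,enumerate}
\newcommand{\maxtotal}{\textsc{MaxTotal}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^{\circ}}

\title{Tight Bounds for Labeling Rotating Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a rotating map, each of $n$ horizontal rectangular labels is shown during
one range of angles, in which it may neither overlap another visible label nor
cover another label's point. The problem \maxtotal is to maximize the total
length of these ranges. Gemsa, N\"ollenburg and Rutter gave an approximation
scheme whose dependence on $\eps$ is $2^{O(\eps^{-2}\log(1/\eps))}$, for labels
of similar size and bounded aspect ratio.

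We reduce this dependence to $2^{O(1/\eps)}$ and prove that it is optimal under
Gap-ETH, even for unit squares. For labels anchored at their lower-left corners
we also determine which hypothesis is needed. The same dependence on $\eps$ is
possible for labels of arbitrary sizes and bounded aspect ratio, whereas without
a bound on the aspect ratio the problem is APX-hard, even for congruent labels.
\end{abstract}

\section{Introduction}
Navigation devices turn the map to match the direction of travel, while the text
on the map stays horizontal. Labels that are disjoint in the initial view then
run into each other, and some of them have to be hidden. This should happen
without flickering, a requirement that Been et al.~\cite{bdy} formulated for
zooming and panning.

Gemsa, N\"ollenburg and Rutter~\cite{gnr} carried the requirement over to
rotation by allowing each label a single range of angles. They showed that
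maximizing the total length of the ranges, called \maxtotal, is NP-hard for unit
squares. Their main algorithmic result is an efficient polynomial-time
approximation scheme (EPTAS) with running time
\[
  O\big((n\,2^{O(\eps^{-2}\log(1/\eps))}+n\log n)/\eps^2\big).
\]
It is stated for congruent labels of constant aspect ratio that are anchored at
their lower-left corners. It extends to arbitrary anchor points if the height
ratio, the width ratio and the aspect ratios are bounded. To our knowledge,
neither the running time nor these hypotheses have been improved since. It is
natural to ask for the best dependence on $\eps$, and whether an approximation
scheme exists for all rectangles.

\paragraph{Our Results.}
We answer both questions. In the general model of~\cite{gnr} we compute a
$(1-\eps)$-approximation in time $2^{O(1/\eps)}n+O(n\log n)$. For lower-left
anchors we remove the bounds on the height ratio and the width ratio, with
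running time $2^{O(1/\eps)}n^2\log n$ (Theorem~\ref{thm:main}). Under Gap-ETH no
scheme runs in time $2^{o(1/\eps)}n^{O(1)}$, even for unit squares
(Theorem~\ref{thm:eth}). The bound on the aspect ratio cannot be removed, since
\maxtotal is APX-hard for congruent unit-height labels whose width is part of the
input (Theorem~\ref{thm:apx}).

If both the sizes and the anchor points are arbitrary, our results are weaker. We
obtain additive error $\eps n$ within the same time bound and, for anchors on the
label boundary, a quasi-polynomial approximation scheme
(Corollary~\ref{cor:general}).

\paragraph{Related Work.}
Later work on rotating maps gave heuristics, a greedy approximation for unit
squares, and integer programs~\cite{gnr2,cano}. Gemsa et al.~\cite{gnn} studied a
more abstract temporal model. Rudi~\cite{rudi} gave an $n^{O(1/\eps)}$-time scheme
for arbitrary shapes in the different model where a label is shown either always
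or never.

Our algorithm uses the shifting technique~\cite{hm} in the multi-level form of
Erlebach et al.~\cite{ejs} and Chan~\cite{chan}. We round the ranges with a
precision that depends on the level of the quadtree, an idea inspired by the
sparsity-sensitive patching of Kisfaludi-Bak et al.~\cite{knw}. The running-time
lower bound follows the pattern of Marx~\cite{marx}, who lays out a gap instance
in the plane with quadratic blow-up; C\'aceres et al.~\cite{cko} recently gave a
Gap-ETH framework for other problems solved by shifting. Our wires and their
terminations adapt the chains of~\cite{gnr}. The APX-hardness proof simulates job
interval selection with two intervals per job, which Spieksma~\cite{spieksma}
showed hard to approximate.

\section{Model}
A map consists of $n\ge2$ pairwise disjoint, closed, axis-parallel rectangles,
the \emph{labels}. Each label $\ell$ has an \emph{anchor} $p_\ell\in\ell$. As
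in~\cite{gnr}, we keep the anchors fixed and write $\ell(\alpha)$ for $\ell$
rotated counterclockwise by $\alpha$ about $p_\ell$. Labels $\ell,\ell'$
\emph{conflict} at $\alpha$ if $\ell(\alpha)\cap\ell'(\alpha)\neq\emptyset$. The
angle $\alpha$ is \emph{free} for $\ell$ if $\ell(\alpha)$ contains no other
anchor. The maximal arcs of free angles are open and are called \emph{free
ranges}. The length of the longest one is $f_\ell$.

A \emph{consistent labeling} gives each label an arc of free angles, its
\emph{active range}, such that no two labels conflict at an angle where both are
active. The arc may be empty or the whole circle. The \emph{value} of the labeling
is the total length of the active ranges, and $\OPT$ is the supremum of all
values. Shrinking an active range preserves consistency.

The angles at which a label meets another label, or a given point, form at most
four arcs, and their endpoints have explicit formulas~\cite[Lemmas 1--3]{gnr}. Our
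algorithms run on a real RAM that evaluates these formulas and the floor
function. Our reductions produce rational coordinates of polynomial bit length.

Let $r_\ell$ be the diameter of $\ell$. The \emph{outer disk} $D_\ell$ is the
closed disk of radius $r_\ell$ about $p_\ell$; it contains every $\ell(\alpha)$.
We often identify a label with its anchor $x$, and we write $\nu(x)$ for the
distance from $x$ to the nearest other anchor.

\section{Properties of consistent labelings}\label{sec:prop}
In this section and in Section~\ref{sec:alg}, all aspect ratios are at most a
constant $\rho$, on which hidden constants may depend. With $\lambda=2\rho$, both
sides of $\ell$ have length at least $r_\ell/\lambda$. The sizes of the labels are
arbitrary. Our aim is to bound $\OPT$ from below, so that it can pay for rounding
the active ranges.

\begin{lemma}\label{lem:pack}
A disk of radius $R$ contains the anchors of $O(1+R^2/s^2)$ labels of diameter at
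least $s$.
\end{lemma}
\begin{proof}
Each such label contains a square of side $s/\lambda$ that contains its anchor.
These squares are disjoint and lie in a disk of radius $R+s$. \qed
\end{proof}

We twice use the following inequality. If $x,x'$ lie in a cone of angle $30\dg$
with apex $y$, and $|x'-y|\le|x-y|$, then
\begin{equation}\label{eq:cone}
  |x-x'|\le|x-y|-|x'-y|/3 .
\end{equation}
It follows by projecting $x'$ onto the segment $yx$, since
$\cos30\dg-\sin30\dg>1/3$.

\begin{lemma}\label{lem:large}
Let $B$ be a disk of radius $s$ and let $0<\eta\le1$. Only $O(\log(2/\eta))$
labels of diameter at least $s$ meet $B$ at an angle $\alpha$ for which all of
$[\alpha-\eta,\alpha+\eta]$ is free.
\end{lemma}
\begin{proof}
Let $y$ be the center of $B$. Such a label whose anchor has distance $d$ from $y$
has diameter at least $\max\{s,d-s\}\ge d/2$. By Lemma~\ref{lem:pack} there are
$O(1)$ of them with $d<3s$, and $O(1)$ with $d\in[t,2t]$ for each $t$.

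Suppose that two of the anchors, $p$ and $p'$, lie in one $30\dg$-cone at $y$, at
distances $d$ and $d'$ with $3s\le d'\le\eta d/4$. Let $x$ be a point of $B$ that
the label of $p$ covers at its angle $\alpha$. By~\eqref{eq:cone},
$|p-p'|\le d-s\le|p-x|$. Both $x$ and $p'$ are within distance $d'$ of $y$, so the
angle $xpp'$ is at most $2\arcsin(d'/d)\le\eta$. The label contains the segment
$px$, so it covers $p'$ at some angle in $[\alpha-\eta,\alpha+\eta]$, a
contradiction. Thus, in each of twelve cones, the distances $d\ge3s$ differ by a
factor of at most $4/\eta$. \qed
\end{proof}

A label is \emph{$\delta$-loose} if it has a closed arc of free angles of length
$\delta$.

\begin{lemma}\label{lem:loose}
For every constant $\delta\in(0,1]$, the number of $\delta$-loose labels is
$O(\OPT)$.
\end{lemma}
\begin{proof}
Give each such label the middle third of its arc. By Lemma~\ref{lem:large} with
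$B=D_\ell$, the label $\ell$ then conflicts with $O(1)$ active labels of diameter
at least $r_\ell$. Greedy coloring by decreasing diameter splits the labels into
$O(1)$ classes. Each class is a consistent labeling with value $\delta/3$ per
label. \qed
\end{proof}

Fix a constant $K\ge4$. We say that $\ell$ \emph{exposes} $\ell'$ if
$r_{\ell'}\le r_\ell/K$ and, at some angle that is free for $\ell$, the label
$\ell$ contains a point within distance $2r_{\ell'}$ of $p_{\ell'}$. A label is
\emph{heavy} if it exposes some label, and \emph{light} otherwise. Let $h$ be the
number of heavy labels.

\begin{lemma}\label{lem:light}
Every light label has $O(1)$ free ranges, and
$\sum_{\ell\text{ light}}f_\ell=O(\OPT)$.
\end{lemma}
\begin{proof}
Let $\ell$ be light. At an endpoint of a free range, $\ell$ contains another
anchor $p_{\ell'}\in D_\ell$. It comes arbitrarily close to this anchor at free
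angles, so $r_{\ell'}>r_\ell/K$. By Lemma~\ref{lem:pack} there are $O(1)$ such
anchors, and each accounts for at most eight endpoints.

Now give every light label a longest free range. If $\ell$ conflicts with $\ell'$
during this range and $r_{\ell'}\le r_\ell$, then $r_{\ell'}>r_\ell/K$ and
$|p_\ell-p_{\ell'}|\le2r_\ell$. There are $O(1)$ such labels $\ell'$. Greedy
coloring by increasing diameter yields $O(1)$ consistent labelings. \qed
\end{proof}

In the rest of this section, all anchors are lower-left corners, and we show that
$h=O(\OPT)$. This needs an argument because $\OPT$ can be much smaller than $n$:
in a tightly packed grid of squares, almost all labels have only tiny free ranges.
The idea is that a label that is not loose has other anchors in all directions. We
can therefore walk from anchor to anchor along a spiral, and such a walk must get
stuck if it approaches a large empty region.

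\begin{lemma}\label{lem:spiral}
For every $\kappa\ge1$ there are $\delta\in(0,1]$ and $C\ge1$ with the following
property. Let $v$ be an anchor at distance $d>0$ from a point $o$, and suppose
that some open quarter disk with center $o$ and radius $Cd$ contains no anchor.
Call an anchor $x$ a \emph{stop} if it is $\delta$-loose or $r_x>\kappa|x-o|$. Then
there are stops $z^+,z^-$, not necessarily distinct, with
\[
  d/2\le|z^\pm-o|\le Cd\qquad\text{and}\qquad|v-z^+|\le C\,|z^+-z^-|.
\]
\end{lemma}
\begin{proof}
Put $\delta=1/(20\kappa)$, $\gamma=(1+\kappa)/\sin\delta$ and
$C=7(\gamma+1)e^{2\pi\gamma}$. Use complex coordinates with $o=0$ in which the
empty quarter disk has the arguments $(3\pi/2,2\pi)$.

Let $x\ne0$ be an anchor that is not a stop. Consider the closed sector with apex
$x$, radius $r_x$ and directions $\arg x+[\delta,\pi/2+2\delta]$. It contains the
label of $x$ throughout a closed arc of angles of length $\delta$. Since $x$ is
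not $\delta$-loose, the sector contains another anchor
\[
  x'=x(1+te^{i\psi}),\qquad 0<t\le\kappa,\quad \delta\le\psi\le\pi/2+2\delta .
\]
The factor $1+te^{i\psi}$ has positive real and imaginary parts, so it equals
$e^{a+ib}$ with $0<b<\pi/2$. From $a\le t$ and
$b\ge\sin b\ge t\sin\delta/(1+\kappa)$ we get $a\le\gamma b$. Along the segment
from $x$ to $x'$, the angle between the direction of motion and the outward radial
direction stays in $(0,\psi]$. Hence $a\ge b\cot\psi\ge-b\tan(1/10)$.

Start at $v$ and repeat this step until a stop is reached. The argument stays in
$[0,3\pi/2]$. Indeed, one more step leads to an argument below $2\pi$ and thus to a
modulus of at most $de^{2\pi\gamma}<Cd$, and the quarter disk is empty. The
argument strictly increases, so the walk ends at a stop $z^+=ve^{A+iB}$ with
\[
  0\le B\le3\pi/2,\qquad -B\tan(1/10)\le A\le\gamma B .
\]
This gives $d/2\le|z^+|\le Cd$ and $|z^+-v|\le(\gamma+1)e^{2\pi\gamma}dB$. The
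mirrored walk from $v$ ends at a stop $z^-$ with the same bounds on the modulus,
whose argument is $\arg v-B'$ for some $B'\ge0$. Since $B+B'\le3\pi/2$, we have
$|z^+-z^-|\ge d\sin\frac{B+B'}2\ge dB/7$. \qed
\end{proof}

The next lemma limits how often pairs of stops can be charged.

\begin{lemma}\label{lem:count}
Let $C\ge1$ be a constant and let $X,Z$ be sets of anchors. Suppose that for each
$x\in X$ there are $z,z'\in Z$, not necessarily distinct, with
$|z-z'|\le C\nu(x)$ and $|x-z|\le\nu(x)+C|z-z'|$. Then $|X|=O(|Z|)$.
\end{lemma}
\begin{proof}
A well-separated pair decomposition~\cite{ck}, together with the pairs $(z,z)$,
gives a list of $O(|Z|)$ pairs from $Z$ such that for all $z,z'\in Z$ some listed
pair $(y,y')$ has $|y-z|,|y'-z'|\le|z-z'|/4$. Charge each $x$ to such a pair for
its $z,z'$.

Fix $(y,y')$ and let $s=|y-y'|$. Every $x$ charged to it satisfies
$\nu(x)\ge s/(2C)$ and $\nu(x)\ge|x-y|-3Cs$. By the first inequality, $O(1)$ of
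them have $|x-y|\le9Cs$. By the second inequality and~\eqref{eq:cone}, each
$30\dg$-cone at $y$ contains at most one of the others. \qed
\end{proof}

\begin{lemma}\label{lem:heavy}
If all anchors are lower-left corners, then $h=O(\OPT)$ for a suitable constant
$K=K(\rho)$.
\end{lemma}
\begin{proof}
Let $\delta_1,C_1$ be the constants of Lemma~\ref{lem:spiral} for
$\kappa=\lambda$, and put $K_1=\lambda C_1$. Let $\delta_2,C_2$ be those for
$\kappa=3K_1$, and put $K=4\lambda C_2$. Call an anchor $q$ \emph{crowded} if
$r_q>K_1\nu(q)$. We count the crowded anchors, the exposed labels and the heavy
labels in turn.

Let $q$ be crowded. Apply Lemma~\ref{lem:spiral} with $\kappa=\lambda$, $o=q$, and
$v$ a nearest other anchor, so that $d=\nu(q)$. The unrotated label of $q$ contains
the required quarter disk, because $r_q/\lambda>C_1d$. Every anchor $x\neq q$
satisfies $\min\{r_x,r_q\}<\lambda|x-q|$, since otherwise both labels contain
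squares of side $|x-q|$ at their lower-left corners, and these intersect. If
$|x-q|\le C_1d$, then $\lambda|x-q|<r_q$ and therefore $r_x<\lambda|x-q|$. So the
stops $z^\pm$ are $\delta_1$-loose. They satisfy $|z^+-z^-|\le2C_1\nu(q)$ and
$|q-z^+|\le\nu(q)+C_1|z^+-z^-|$. By Lemmas~\ref{lem:count} and~\ref{lem:loose},
there are $O(\OPT)$ crowded anchors.

Next let $v$ be exposed by $\ell$ at the angle $\alpha$, and suppose that $v$ is
not crowded. Put $d=2r_v$. The rectangle $\ell(\alpha)$ has sides of length at
least $2C_2d$, has no anchor in its interior, and contains a point $o$ at distance
exactly $d$ from $v$. It thus contains an empty quarter disk of radius $C_2d$ about
$o$, and we can apply Lemma~\ref{lem:spiral} with $\kappa=3K_1$. If
$x\in\{z^+,z^-\}$ is not $\delta_2$-loose, then $r_x>3K_1|x-o|$. In that case
$x\ne v$ and $\nu(x)\le|x-v|\le3|x-o|$, so $x$ is crowded. Moreover,
$|z^+-z^-|\le4C_2r_v\le4C_2K_1\nu(v)$ and $|v-z^+|\le C_2|z^+-z^-|$. Apply
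Lemma~\ref{lem:count} to the set $Z$ of anchors that are $\delta_2$-loose or
crowded. It shows that $O(\OPT)$ labels are exposed.

Finally, charge each heavy label to a largest label that it exposes. Suppose that
$\ell_1$ and $\ell_2$ are both charged to $\ell'$ and that
$r_{\ell_2}\ge Kr_{\ell_1}$. At some free angle, $\ell_2$ comes within distance
$r_{\ell_1}+4r_{\ell'}\le2r_{\ell_1}$ of $p_{\ell_1}$. So it exposes $\ell_1$,
which is larger than $\ell'$, a contradiction. The labels $\ell$ charged to $\ell'$
therefore have diameters within a factor $K$ of each other, and they satisfy
$|p_\ell-p_{\ell'}|\le2r_\ell$. By Lemma~\ref{lem:pack} there are $O(1)$ of them.
\qed
\end{proof}

\section{Complexity}
In both reductions the labels are congruent $w\times1$ rectangles anchored at
their lower-left corners. Let $(a,b)$ be the coordinates of $p'-p$ in the frame
rotated by $\alpha$. The labels of $p$ and $p'$ conflict at $\alpha$ if and only if
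$|a|\le w$ and $|b|\le1$. The label of $p$ covers $p'$ if and only if
$0\le a\le w$ and $0\le b\le1$.

We start with unit squares. The hypothesis Gap-ETH~\cite{dinur16,mr} says that for
some $\gamma>0$, no $2^{o(m)}$-time algorithm distinguishes satisfiable 3-CNF
formulas with $m$ clauses from those in which every assignment violates at least
$\gamma m$ clauses. By the linear-size reduction of~\cite{py}, we may assume that
each variable occurs $O(1)$ times.

\subsection{Basic Building Blocks}
We design a set of rational points, and we obtain the anchors by multiplying these
points by the complex number $(7+i)/5$, which has modulus $\sqrt2$. In the design,
the diagonal of a label thus has length $1$. We describe a rotation by the
direction of the diagonal that starts at the anchor. The initial rotation has
direction about $36.9\dg$.

Points at distance more than $1$ never conflict. All other pairs will have a
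distance in $[0.99,1]$; we call them \emph{edges}. Let $pq$ be an edge with
direction $\varphi$. If it has length $1$, the labels conflict exactly at
$\varphi$, where $p$ covers $q$, at $\varphi+180\dg$, where $q$ covers $p$, and at
the two \emph{normals} $\varphi+90\dg$ (left) and $\varphi-90\dg$ (right). If it is
shorter, each of these four directions grows into an arc that extends by less than
$1\dg$ to either side.

Let $\beta\approx98.8\dg$ be the angle with cosine $-13/85$ and sine $84/85$.
Modulo $180\dg$, every edge will have direction $0$, $\beta$, $2\beta$ or $3\beta$.
Modulo $90\dg$ these directions lie in $[0\dg,27\dg]$, so the initial labels are
disjoint.

\paragraph{Stub.}
A stub at a point $p$ in direction $\varphi$ consists of two points at distances
$1$ and $2$ from $p$ in this direction. The inner one has an active range of length
at most $180\dg$. If this range is longer than $90\dg$, it contains a normal, and
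then the outer one has a range of length at most $270\dg$. So a stub contributes at
most $450\dg$. It can always contribute this much without any conflict with $p$:
give the inner point the range $(\varphi,\varphi+90\dg)$ and the outer point its
whole free range.

All other points are \emph{core points}. The \emph{options} of a core point are its
longest free ranges. There are four kinds of core points, and at the last three
kinds all edges have length exactly $1$.

\paragraph{Plain Point.}
It has two edges, in opposite directions. It has two options, and each contains one
of the two normals.

\paragraph{Switch.}
It has edges in the directions $\varphi$, $\varphi+\beta$, $\varphi+180\dg$ and
$\varphi+\beta+180\dg$, any of which may lead to stubs. Its options are
$(\varphi,\varphi+\beta)$ and the opposite arc. For each of the four edges, one
option contains just the left normal and the other just the right normal.

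\paragraph{Clause Point.}
It has edges $e_0,e_1,e_2$ in the directions $0,\beta,2\beta$ and a stub in
direction $3\beta$. Its options are $(j\beta,(j+1)\beta)$ for $j=0,1,2$. Among the
normals of $e_0,e_1,e_2$, option $j$ contains exactly the left normal of $e_j$ and
the right normal of $e_{j+1}$, with indices modulo $3$.

\paragraph{Pin.}
It has an edge in direction $\varphi$ and stubs in the directions $\varphi+\beta$
and $\varphi+180\dg$. Its only option is $(\varphi+180\dg,\varphi+360\dg)$, which
contains the right normal of the edge.

\medskip
Call a core point $\ell$ \emph{good} in a labeling if its active range is longer
than $f_\ell-8\dg$. Call options of two adjacent core points \emph{compatible} if
they contain no common normal of the edge between them.

\begin{lemma}\label{lem:blocks}
The active range of a good point lies in an option, and the options of adjacent
good points are compatible. Conversely, a choice of options that is compatible on
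all edges between core points extends to a consistent labeling in which every stub
contributes $450\dg$.
\end{lemma}
\begin{proof}
Free ranges that are not options are shorter than the options by more than $8\dg$.
Each normal listed above is more than $8\dg$ away from the ends of its option, so a
good point is active at that normal. This proves the first claim. On an edge of
length $1$, the normals are the only conflicts that are free for both ends. A
shorter edge joins two plain points, whose compatible options are disjoint arcs.
\qed
\end{proof}

\subsection{Gadgets of the Reduction}
A \emph{network} is a plane graph whose nodes are Boolean variables of degree at
most three, clause nodes of degree three, and pins of degree one. Its edges are
called \emph{wires}. Each wire carries the value of a variable, or its negation, to
another node. There are three kinds of \emph{demands}: a variable must equal any
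value it receives, the three values at a clause node must not all be equal, and the
value at a pin must be false.

\begin{lemma}\label{lem:network}
From a 3-CNF formula with $m$ clauses and $O(1)$ occurrences per variable one can
construct, in polynomial time, a network with an orthogonal drawing on an
$O(m)\times O(m)$ grid. If the formula is satisfiable, all demands can be met. An
assignment that violates $t$ demands yields one that violates $O(t)$ clauses.
\end{lemma}
\begin{proof}
Draw a horizontal line for each variable and put the clauses above all these lines.
Join each literal to the line of its variable by a vertical line. Replace each
crossing by Lichtenstein's crossover~\cite{lichtenstein}. This is a constant-size
planar 3-CNF formula with terminals $x,y,x',y'$, in this cyclic order, that can be
satisfied exactly if $x=x'$ and $y=y'$.

Write $N$ for the not-all-equal relation. Replace each clause
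$l_1\vee l_2\vee l_3$ by $N(l_1,l_2,u)\wedge N(\bar u,l_3,0)$ with a new variable
$u$, and each clause $l_1\vee l_2$ by $N(l_1,l_2,0)$. The constants are supplied by
new pinned variables. Replace variables of high degree by trees of copies. There are
finitely many kinds of local pieces, each planar and of maximum degree three, so
each has an orthogonal drawing in a box of constant size.

A violated demand belongs to one original clause or to the lines of at most two
original variables. For every other variable, all copies along its lines agree.
Hence each violated demand spoils $O(1)$ original clauses. \qed
\end{proof}

\paragraph{Gadget Placement.}
By local rerouting, let the wires leave each clause node to the east, north and
west. Apply the linear map that sends the two axis vectors to vectors of a large
constant integer length in the directions $0$ and $\beta$. At each clause node,
replace the beginning of the western wire by a segment in direction $2\beta$,
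followed by a segment in direction $\beta$ that returns to the wire. All segments
can be given rational lengths of at least $1000$, with a large distance between
segments that share no endpoint.

Put a switch at each variable and each bend, a clause point at each clause node, and
a pin at each pin. Unused directions of the switches receive stubs. Subdivide each
segment by plain points, so that its first and last edges have length $1$ and the
others have lengths in $[0.99,1]$. The number of edges can be chosen to have either
parity. The smallest angle between two edges at a point is
$360\dg-3\beta>60\dg$, so no unintended pair has distance at most $1$. There are
$O(m^2)$ points.

\paragraph{Wires.}
For plain points and switches, the option at one end of an edge leaves exactly one
compatible option at the other end. A wire therefore transmits one bit, and the
parity of one of its segments lets us decide whether the bit is negated. A pin
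forces its neighbor to use the left normal. Option $j$ of a clause point is
compatible with its neighbors exactly if the neighbor on $e_j$ uses the right normal
and the neighbor on $e_{j+1}$ uses the left normal. Such a $j$ exists if and only if
the three neighbors do not all use the same side. With suitable parities, compatible
choices of options thus correspond to assignments that meet the demands.

\begin{theorem}\label{thm:eth}
Unless Gap-ETH fails, no algorithm computes a $(1-\eps)$-approximation of \maxtotal
in time $2^{o(1/\eps)}n^{O(1)}$, even for unit squares anchored at their lower-left
corners.
\end{theorem}
\begin{proof}
Let $U=O(m^2)$ be the sum of $f_\ell$ over all core points, plus $450\dg$ for each
stub. Suppose that the formula is satisfiable. Then $\OPT=U$ by
Lemma~\ref{lem:blocks}. In a labeling of value at least $(1-\eps)U$, all but
$O(\eps m^2)$ core points are good.

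Read the values of the variables from the good switches, and choose the remaining
values arbitrarily. A demand is met if all core points on its wires, including their
ends, are good. Each core point matters for $O(1)$ demands. By
Lemma~\ref{lem:network} we obtain an assignment that violates $O(\eps m^2)$ clauses.
For $\eps=c/m$ with a small constant $c$, these are fewer than $\gamma m$. The
assumed algorithm would thus solve the gap problem in time $2^{o(m)}$. \qed
\end{proof}

\subsection{Labels of Unbounded Aspect Ratio}
For some constant factor less than $1$, it is NP-hard to approximate the
independence number $\mis(G)$ of a $3$-regular graph $G$ within that
factor~\cite{cc}. Let $G$ have $N$ vertices. We use distant anchors to confine the
labels to two short windows of angles. In one window the conflicts follow the rows
of a grid, and in the other they follow its columns.

Let $\alpha_1=\arcsin(3/5)$ and $\alpha_2=\alpha_1+\pi/2$. Use coordinates $(X,Y)$
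whose axes have these two directions. The height of $(X,Y)$ in the original frame is
$(3X+4Y)/5$. A difference vector $(X,Y)$ has $(a,b)=(X,Y)$ at $\alpha_1$ and
$(a,b)=(Y,-X)$ at $\alpha_2$. The width $w$ will exceed all distances between the
points of the clusters, which we describe next.

\paragraph{Cluster.}
Each vertex of $G$ gets seven points: a \emph{port} for each incident edge, two
\emph{links}, and a \emph{guard} for each link. There is a column for each edge,
containing its two ports, and a column for each link and its guard. Order these
$t=7N/2$ columns so that the ports and links of each vertex appear in the order
port, link, port, link, port. To do so, order the edge columns arbitrarily and then
insert the others. There is a row for each vertex, containing its ports and links.
Each guard has a row of its own, above all vertex rows.

Place the point of column $j$ and row $i$ at $(10j,20ti)$. Then decrease $Y$ for the
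five points of each vertex row, from left to right, by $0$, $0.6$, $1.2$, $1.8$ and
$2.4$. Increase $X$ by $0.6$ for each link and for the upper port of each edge. Any
two heights now differ by more than $1$, and the following holds.
\begin{enumerate}[(i)]
\item At $\alpha_1$, exactly the consecutive points of vertex rows conflict. No
  label covers a point of the cluster.
\item At $\alpha_2$, exactly the two points of each column conflict. Each link
  covers its guard, and no other label covers a point of the cluster.
\end{enumerate}
In these conflicts $|b|=0.6$ and $|a|>9$, and for all other pairs $|b|\ge1.2$. Let
$\Delta=O(N^2)$ be an integer bound on the diameter of the cluster, and put
$\theta=1/(10\Delta)$. Turning the frame by at most $\theta$ changes $a$ and $b$ by
at most $0.1$. So (i) and (ii) hold throughout the \emph{windows}
$W_j=[\alpha_j,\alpha_j+\theta]$.

\begin{lemma}\label{lem:cluster}
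Let $I_1,I_2$ be disjoint sets of labels of the cluster such that, during $W_j$, the
labels in $I_j$ neither conflict with each other nor cover points of the cluster.
The maximum of $|I_1|+|I_2|$ is $11N/2+\mis(G)$.
\end{lemma}
\begin{proof}
Let $J$ be the set of vertices whose three ports all lie in $I_1$, and let $e(J)$ be
the number of edges inside $J$. By (i), the vertex rows contribute at most $2N+|J|$
labels to $I_1$. By (ii), $I_2$ contains no link and at most one port per edge. It
contains no port of an edge inside $J$. Counting the $2N$ guards, the total is at
most $11N/2+|J|-e(J)\le11N/2+\mis(G)$.

Conversely, let $J$ be a maximum independent set. Let $I_1$ consist of the guards,
the ports of $J$, and the links of the other vertices. Let $I_2$ contain, for each
edge, its port at one endpoint outside $J$. \qed
\end{proof}

We take $T=N/\theta^2$ copies of the cluster, translated by consecutive multiples of
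$(10\Delta,10\Delta)$. Points of different copies differ in height by more than $1$,
and they have $|b|>1$ throughout both windows.

\paragraph{Stars.}
Let $\tau=\theta/N$. Subdivide the two arcs between the windows into pieces of
length at most $\tau$, using $O(1/\tau)$ directions that include the ends of the
windows. For each of these directions $\varphi$ we add an anchor, called a
\emph{star}. Start at an integer point of the original frame within distance $2$ of
$R(\cos\varphi,\sin\varphi)$. Move it up in unit steps until its height differs by
more than $1$ from all earlier heights. This takes at most $3n$ steps, where the
total number $n$ of anchors does not depend on $R$. All initial labels are then
disjoint.

Choose $R$ polynomial in $N$ and so large that $\arcsin(2/R)\le\tau$ and that every
cluster point sees this star at a distance between $R/2$ and $2R$, in a direction
within $\tau$ of $\varphi$. Put $w=2R$. Each cluster label then covers the star at
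some angle within $\tau$ of $\varphi$, and only at angles within $2\tau$ of
$\varphi$.

\begin{theorem}\label{thm:apx}
There is a constant $\eps_0>0$ such that it is NP-hard to approximate \maxtotal
within a factor $1-\eps_0$. This holds even for congruent unit-height labels of
polynomially bounded width that are anchored at their lower-left corners.
\end{theorem}
\begin{proof}
We show that
\begin{equation}\label{eq:apx}
  \OPT=T\theta\,\big(11N/2+\mis(G)\pm O(1)\big).
\end{equation}
For the lower bound, hide the labels of the stars. In each copy take optimal sets
$I_1,I_2$ from Lemma~\ref{lem:cluster}, and show the labels of $I_j$ during $W_j$,
shortened by $3\tau$ at both ends. The shortening costs $O(N\tau)=O(\theta)$ per
copy.

For the upper bound, the stars contribute $O(1/\tau)=O(T\theta)$. Because of the
stars, the active range of a cluster label either has length at most $3\tau$ or lies
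in one window extended by $\tau$ at both ends. At a cost of $O(\theta)$ per copy, we
may thus assume that each range lies in one window. Fix a copy, and let $I_j$ be a
largest set of its labels that are simultaneously active at an angle of $W_j$. These
two sets are disjoint, and the copy contributes at most $\theta(|I_1|+|I_2|)$. Now
Lemma~\ref{lem:cluster} gives~\eqref{eq:apx}.

Since $\mis(G)\ge N/4$, a $(1-\eps)$-approximation of $\OPT$ determines $\mis(G)$
within a factor $1-23\eps-O(1/N)$. \qed
\end{proof}

\section{Approximation Algorithms}\label{sec:alg}
We return to labels of bounded aspect ratio, with arbitrary sizes and anchor points.
A separator in a shifted quadtree has about $1/\eps$ labels. Rounding all their
ranges to precision $\eps$ would give $(1/\eps)^{\Theta(1/\eps)}$ states. However, a
label rarely lies on a separator that is much longer than the label itself, so we
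can afford to round it coarsely when it does. This removes the logarithm from the
exponent.

\subsection{Rounding the Active Ranges}
Let $k\ge3$ be an odd integer, and scale the map so that $kr_\ell\le1$ for all
$\ell$. Choose $j\in\{0,\dots,k-1\}$ uniformly at random. The \emph{cells} are the
half-open squares of the grids with sides $1,1/2,1/4,\dots$ and origin $(j/k,j/k)$.
Since $k$ is odd, the offset of the grid of side $s$ is a uniformly random multiple
of $s/k$ modulo $s$. Hence, as in~\cite{chan},
\begin{equation}\label{eq:shift}
  \Pr[D_\ell\text{ lies in no cell of side }s]\le4r_\ell/s+2/k .
\end{equation}
We \emph{discard} $\ell$ if $D_\ell$ lies in no cell of side at most $kr_\ell$.
Otherwise the \emph{home} of $\ell$ is the smallest cell that contains $D_\ell$. If
its side is $s_\ell$, the \emph{precision} of $\ell$ is
\[
  q_\ell=\big\lfloor(kr_\ell/s_\ell)^2\big\rfloor\ge1 .
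\]

An angle $\alpha$ is \emph{usable} for a light label if it is free, and for a heavy
label if all of $[\alpha-1/k,\alpha+1/k]$ is free. For a light label we cut each free
range into $q_\ell$ equal parts. For a heavy label we cut the whole circle into
$q_\ell$ equal parts. The \emph{candidates} of $\ell$ are the empty range and the
open arcs of usable angles between two cut points. By Lemma~\ref{lem:light} there are
$O(q_\ell^2)$ of them. Discarded labels receive the empty range.

\begin{lemma}\label{lem:round}
For some $j$, there is a consistent labeling that uses only candidates and has value
at least $\OPT-O((\OPT+h)/k)$.
\end{lemma}
\begin{proof}
Put $\mu_\ell=f_\ell$ for light labels and $\mu_\ell=2\pi$ for heavy labels. Put
$y_\ell=1$ if $\ell$ is discarded, and $y_\ell=(s_\ell/kr_\ell)^2$ otherwise. Take
any consistent labeling and shrink each range to a longest candidate that it
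contains. A label that is not discarded loses at most
$2\mu_\ell/q_\ell\le4\mu_\ell y_\ell$, plus $2/k$ if it is heavy. A discarded label
loses at most $\mu_\ell$.

Let $s_0>kr_\ell/2$ be the largest cell side that is at most $kr_\ell$.
By~\eqref{eq:shift}, $\ell$ is discarded with probability at most $10/k$. The event
$s_\ell=2^{-i}s_0$ has probability at most $(2^{i+4}+2)/k$, and it implies
$y_\ell\le4^{-i}$. Summing over $i\ge0$ gives $\mathbb E[y_\ell]=O(1/k)$. Finally,
$\sum_\ell\mu_\ell=O(\OPT+h)$ by Lemma~\ref{lem:light}. \qed
\end{proof}

\subsection{An Optimal Approximation Scheme for \maxtotal}
Call two labels \emph{adjacent} if one of them, whose diameter is at least that of
the other, meets the outer disk of the other at one of its own usable angles. Only
adjacent labels can conflict when candidates are used. Their outer disks intersect,
so their homes are nested.

From now on we ignore the discarded labels. The homes form a forest under inclusion,
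with at most $n$ nodes. For a node $c$, let $H(c)$ be the set of labels with home
$c$. Let $A(c)$ be the set of labels whose home strictly contains $c$ and that are
adjacent to a label whose home is contained in $c$.

\begin{lemma}\label{lem:states}
There are $2^{O(k)}$ ways to assign candidates to the labels in $A(c)\cup H(c)$.
\end{lemma}
\begin{proof}
Let $c$ have side $s$. Every label $\ell\in A(c)\cup H(c)$ satisfies
$s\le s_\ell\le kr_\ell$.

First consider the labels with $r_\ell\le s$, and group them by the integer $i\ge0$
with $2^is/k\le r_\ell<2^{i+1}s/k$. The disk $D_\ell$ meets $c$ but lies in none of
its four quadrants. So it meets one of the six segments of length $s$ that bound the
quadrants. The anchors of group $i$ are therefore covered by $O(k/2^i)$ disks of
radius $O(2^is/k)$. By Lemma~\ref{lem:pack} the group has $O(k/2^i)$ labels. Each of
them has $q_\ell\le4^{i+1}$. The logarithm of the number of assignments to all groups
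is thus at most
\[
  \sum_{i\ge0}O(k/2^i)\cdot O(i+1)=O(k).
\]

A label with $r_\ell>s$ belongs to $A(c)$. At a usable angle it meets the outer disk
of a label $\ell'$ with $D_{\ell'}\subseteq c$. If $\ell$ is light, then
$r_\ell<Kr_{\ell'}\le Ks$, and Lemma~\ref{lem:pack} leaves $O(1)$ such labels. By
Lemma~\ref{lem:large} with $\eta=1/k$, there are $O(\log k)$ heavy ones. All
precisions are at most $k^2$, so these labels add $O(\log^2k)=O(k)$ to the logarithm.
\qed
\end{proof}

We process the forest from the leaves to the roots. For each node $c$ and each
assignment $\sigma$ of candidates to $A(c)$, we store the largest total length of
candidates for the labels with homes contained in $c$, subject to having no conflict
with each other or with $\sigma$. To compute it, we try all assignments to $H(c)$,
test for conflicts within $A(c)\cup H(c)$, and add the entries of the children. This
is correct because every child $c'$ has $A(c')\subseteq A(c)\cup H(c)$, and labels
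with disjoint homes never conflict. By Lemma~\ref{lem:states}, all tables together
take $2^{O(k)}n$ time.

The free ranges can be computed and sorted in $O(n^2\log n)$ time. The angles at
which a label meets a given disk form $O(1)$ arcs, so one binary search per arc
decides exposure and adjacency. The same search tests whether an arc is a candidate.
For each shift, the forest and the sets $A(c)$ take $O(n^2)$ time once the homes are
known. We try all $k$ shifts and choose $k=\Theta(1/\eps)$. By
Lemma~\ref{lem:round}, we obtain in time $2^{O(1/\eps)}n^2\log n$ a consistent
labeling of value at least
\begin{equation}\label{eq:guarantee}
  (1-\eps)\,\OPT-\eps h .
\end{equation}

\begin{theorem}\label{thm:main}
For labels of bounded aspect ratio, a $(1-\eps)$-approximation of \maxtotal can be
computed deterministically
\begin{enumerate}[(a)]
\item in time $2^{O(1/\eps)}n^2\log n$ if the anchors are the lower-left corners and
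  the sizes of the labels are arbitrary, and
\item in time $2^{O(1/\eps)}n+O(n\log n)$ if the anchors are arbitrary points of the
  labels and the ratio of the largest to the smallest diameter is bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from~\eqref{eq:guarantee} and Lemma~\ref{lem:heavy}, after dividing
$\eps$ by a constant.

For (b), choose $K$ larger than the ratio of the diameters, so that $h=0$. By
Lemma~\ref{lem:pack}, the intersection graph of the outer disks has bounded degree.
We compute it and all free ranges once, in $O(n\log n)$ time, by sorting the anchors
into a grid. For each shift, consider a connected component of this graph after the
discarded labels have been removed. Intersecting disks have nested homes, so the
component lies in a single home. That home has side at most $k\max_\ell r_\ell$, so
the component has $O(k^2)$ labels. Running the dynamic program on each component
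separately takes $2^{O(k)}n$ time in total. \qed
\end{proof}

Part (b) covers the general model of~\cite{gnr}. It also holds, with the same proof,
if labels may cover anchors; we then declare all angles free. By
Theorem~\ref{thm:eth}, the dependence on $\eps$ in (a) and (b) is optimal under
Gap-ETH.

\begin{corollary}\label{cor:general}
For labels of bounded aspect ratio, arbitrary sizes and arbitrary anchors, a labeling
of value at least $\OPT-\eps n$ can be computed in time $2^{O(1/\eps)}n^2\log n$. If
every anchor lies on the boundary of its label, a $(1-\eps)$-approximation can be
computed in time $(n/\eps)^{O(1/\eps+\log n)}$.
\end{corollary}
\begin{proof}
The first claim follows from~\eqref{eq:guarantee}, since $h\le n$ and
$\OPT\le2\pi n$.

For the second claim, some vertex of the convex hull of the anchors has an exterior
angle of at least $2\pi/n$. Its label lies in a half-plane whose boundary passes
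through the anchor, so $\OPT\ge2\pi/n$. Put $q=kn^2$. Treat all labels as heavy, give
precision $q$ to all that are not discarded, and replace $1/k$ by $1/q$ in the
definition of usable angles. Discarding loses at most $10\,\OPT/k$ in expectation,
and rounding loses $O(n/q)=O(\OPT/k)$. The proof of Lemma~\ref{lem:states} now gives
$|A(c)\cup H(c)|=O(k+\log q)$, so each node has $q^{O(k+\log q)}$ assignments. \qed
\end{proof}

\section{Conclusion}
For labels anchored at their lower-left corners, \maxtotal has an EPTAS whenever the
aspect ratio is bounded, whatever the sizes of the labels, and it is APX-hard when the
aspect ratio is unrestricted. Under Gap-ETH the best possible dependence on $\eps$ is
$2^{\Theta(1/\eps)}$, and the same holds for labels of similar size with arbitrary
anchors. We have not optimized the constants; those in Lemma~\ref{lem:heavy} grow very
quickly with $\rho$. We leave open whether the quasi-polynomial scheme of
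Corollary~\ref{cor:general} can be made polynomial, and whether arbitrary rectangles
admit a constant-factor approximation.

\end{document}
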